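\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{A short proof of the transmutation formula\\ for Darboux transformed operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to a problem solved by Kravchenko and Torba. Let $q_1$ be a continuous complex-valued potential on $[-a,a]$, let $f$ be a solution of $f''=q_1f$ without zeros, and let $q_2=2(f'/f)^2-q_1$. The problem is to express the transmutation kernel of $q_2$ through that of $q_1$.

We give a short self-contained proof of their formula under the original hypotheses. In characteristic coordinates, the sum $S$ and the difference $D$ of the two kernels satisfy $S_u=pD$ and $D_v=pS$, where $p=f'/f$. We obtain these equations in a few lines from the Goursat problems for the kernels. One integration then gives the formula, and one integration by parts gives the commutation relations for the transmutation operators.
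\end{abstract}

\section{Introduction}

A transmutation operator reduces questions about the Schr\"odinger operator $A=\frac{d^2}{dx^2}-q(x)$ to questions about $\frac{d^2}{dx^2}$ (see, e.g., \cite{Carroll}, \cite{Levitan}, \cite{Marchenko}). On a symmetric segment it can be taken to be a Volterra operator whose kernel solves a Goursat problem. Such a kernel can seldom be written down, so rules producing new kernels from known ones are of interest. Kravchenko and Torba \cite{KT} found a rule of this kind for the Darboux transformation, working with the one-parameter family of transmutations from \cite{CKT}. Their main result is formula \eqref{K2} below.

The proof in \cite{KT} goes from operators to kernels. An integro-differential expression for the new operator is first verified on the solutions of $g''+\omega^2g=0$ (Theorem 18 there). It is then brought to Volterra form (Theorem 19), and a density argument identifies the two operators. The second step needs the kernel of the inverse transmutation operator (Theorem 10), which is found from another Goursat problem and an approximation by smooth potentials. The inverse enters because \eqref{K2} involves values of a kernel in the region $|t|>|x|$, while the operator itself uses only those with $|t|\le|x|$.

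Later the same authors deduced from their formula that the two kernels satisfy a first-order system, a hyperbolic Vekua equation \cite[Section 7]{KTVekua}. The connection of this equation with a pair of Klein--Gordon equations is studied in \cite{KRT}, and it is a case of the classical Moutard transformation \cite{Moutard}. For equations in impedance form, Vicente-Ben\'{\i}tez \cite[Section 5.4]{VB1} obtains the analogous system and uses it to express one kernel through the other. There the system is derived from an operator identity, which rests on the theory of formal powers. First-order systems also occur in the construction of transmutations for Dirac operators \cite{GT} and for distributional potentials \cite{VB2}.

Thus neither the first-order system nor the idea of integrating it is new. Our contribution is a direct derivation of the system from the two Goursat problems (Proposition \ref{PropSystem}), which we have not seen elsewhere. It precedes every statement about operators, and it works at once for continuous potentials and on the whole square $|x|,|t|\le a$. The main result of \cite{KT} then follows by elementary calculus (Theorem \ref{ThMain}). The proof uses no spectral parameter, inverse kernel, formal powers, density argument or smoothing of the potential, and it assumes no result of the papers mentioned.

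Section \ref{SectKernels} defines the kernels and checks that they are the ones considered in \cite{KT}. Section \ref{SectDarboux} contains the proof, the commutation relations and an example. In Section \ref{SectDirac} we recover the application to the Dirac system, and Section \ref{SectConclusions} sums up.

\section{Transmutation operators and their kernels}\label{SectKernels}

\subsection{The Goursat problem}

The material of this subsection is classical (cf.\ \cite[Chapter 1]{Marchenko}). The substitution
\[
x=u+v,\qquad t=u-v,\qquad \partial_u=\partial_x+\partial_t,\qquad \partial_v=\partial_x-\partial_t
\]
identifies the square $\Pi=[-a,a]^2$ with $\Omega=\{(u,v):|u|+|v|\le a\}$. A function of one variable which multiplies a function on $\Omega$ is always evaluated at $x=u+v$. Derivatives on the boundary are understood as limits from the interior.

For $F\in C(\Omega)$ and $\lambda>0$ put
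\begin{gather*}
J_uF(u,v)=\int_0^uF(\alpha,v)\,d\alpha,\qquad J_vF(u,v)=\int_0^vF(u,\beta)\,d\beta,\\
\|F\|_\lambda=\max_\Omega e^{-\lambda(|u|+|v|)}|F(u,v)|.
\end{gather*}
This is Bielecki's weighted norm \cite{Bielecki}. Since $\int_0^re^{\lambda s}ds\le e^{\lambda r}/\lambda$ for $r\ge0$, we have
\begin{equation}\label{estimate}
\|J_uF\|_\lambda\le\lambda^{-1}\|F\|_\lambda,\qquad \|J_vF\|_\lambda\le\lambda^{-1}\|F\|_\lambda .
\end{equation}

Let $q\in C[-a,a]$ be complex valued and let $h\in\mathbb C$. The Goursat problem
\begin{equation}\label{Goursat}
H_{uv}=qH,\qquad H(u,0)=\frac h2+\frac12\int_0^uq(s)\,ds,\qquad H(0,v)=\frac h2
\end{equation}
is equivalent to the integral equation
\begin{equation}\label{IntEq}
H=\frac h2+\frac12\int_0^uq(s)\,ds+J_uJ_v(qH).
\end{equation}
By \eqref{estimate} the map $F\mapsto J_uJ_v(qF)$ is a contraction for $\lambda^2>\max|q|$. Hence \eqref{IntEq} has exactly one continuous solution, and so does the same equation with any other continuous free term. Differentiating \eqref{IntEq} gives $H_u=\frac12q(u)+J_v(qH)$ and $H_v=J_u(qH)$. Therefore $H\in C^1(\Omega)$, and both mixed derivatives exist and equal $qH$. No more regularity will be needed.

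\subsection{The family of Volterra operators}

\begin{definition}\label{DefKernel}
The transmutation kernel of the pair $(q,h)$ is the function $\bK(x,t;h)=H\bigl(\frac{x+t}2,\frac{x-t}2\bigr)$ on $\Pi$, where $H$ solves \eqref{Goursat}. The corresponding operator on $C[-a,a]$ is
\begin{equation}\label{T}
\bT g(x)=g(x)+\int_{-x}^x\bK(x,t;h)g(t)\,dt .
\end{equation}
\end{definition}

In \cite{KT} the kernel is first introduced by formula \eqref{Kh} below, and problem \eqref{Goursat} is then used to extend it to $\Pi$. The next statement (cf.\ \cite[Theorem 6]{KT}) says that the two definitions agree. It serves only this purpose and is not used in Section \ref{SectDarboux}.

\begin{proposition}\label{PropSame}
Let $K(x,t)=\bK(x,t;0)$. Then on $\Pi$
\begin{equation}\label{Kh}
\bK(x,t;h)=\frac h2+K(x,t)+\frac h2\int_t^x\bigl(K(x,s)-K(x,-s)\bigr)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
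By linearity $H=H_0+\frac h2R$, where $H_0$ solves \eqref{IntEq} with $h=0$ and $R=1+J_uJ_v(qR)$. Note that $R\in C^1(\Omega)$ and $R=1$ on both axes. For an interior point $(u,v)$ and small $\varepsilon$, a shift of the integration variables gives
\[
R(u+\varepsilon,v-\varepsilon)=1+\int_{-\varepsilon}^u\int_\varepsilon^vq(\alpha+\beta)R(\alpha+\varepsilon,\beta-\varepsilon)\,d\beta\,d\alpha .
\]
Differentiating at $\varepsilon=0$, we find that $Z=R_u-R_v$ satisfies $Z=\int_u^vq(s)\,ds+J_uJ_v(qZ)$. By \eqref{IntEq} so does $2H_0(v,u)-2H_0(u,v)$, and hence these two functions are equal. In the variables $x,t$ this reads $\partial_tR=K(x,-t)-K(x,t)$. Integration from $t=x$, where $R=1$, gives \eqref{Kh}.
\end{proof}

\section{Transmutation operators for a Darboux pair}\label{SectDarboux}

\subsection{The pair of potentials}

Let $q_1\in C[-a,a]$ be complex valued. Let $f$ be a solution of $f''=q_1f$ with no zeros on $[-a,a]$ and with $f(0)=1$. Put
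\[
p=f'/f\in C^1[-a,a],\qquad h=f'(0)=p(0),\qquad q_2=2p^2-q_1 .
\]
Then
\begin{equation}\label{Riccati}
q_1=p^2+p',\qquad q_2=p^2-p',
\end{equation}
so the operators $A_j=\partial_x^2-q_j$ have the usual factorizations
\begin{equation}\label{factor}
A_1=(\partial_x+p)(\partial_x-p),\qquad A_2=(\partial_x-p)(\partial_x+p).
\end{equation}
We write $H_1,\bK_1,\bT_1$ for the objects of Definition \ref{DefKernel} attached to $(q_1,h)$, and $H_2,\bK_2,\bT_2$ for those attached to $(q_2,-h)$. Replacing $f$ by $1/f$ changes the signs of $p$ and $h$, and therefore exchanges the indices $1$ and $2$.

\subsection{Construction of the transformed kernel}

The two potentials in \eqref{Riccati} differ only in the sign of $p'$. This suggests passing to the sum and the difference of the kernels, and doing so is the whole idea of the proof.

\begin{proposition}\label{PropSystem}
On the square $\Pi$ we have
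\begin{equation}\label{system}
(\partial_x-p)\bK_1=-\partial_t\bK_2,\qquad(\partial_x+p)\bK_2=-\partial_t\bK_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $S=H_1+H_2$ and $D=H_1-H_2$. Adding and subtracting the two problems \eqref{Goursat} and using \eqref{Riccati}, we get
\begin{gather}
S_{uv}=p^2S+p'D,\qquad D_{uv}=p^2D+p'S,\label{SD}\\
S(u,0)=\int_0^up^2(s)\,ds,\qquad D(u,0)=p(u),\qquad S(0,v)=0,\qquad D(0,v)=h.\label{SDdata}
\end{gather}
Consider the continuous functions
\[
P=S_u-pD,\qquad Q=D_v-pS .
\]
By \eqref{SDdata}, $P(u,0)=0$ and $Q(0,v)=0$. By \eqref{SD},
\[
P_v=p^2S-pD_v=-pQ,\qquad Q_u=p^2D-pS_u=-pP .
\]
Thus $P=-J_v(pQ)$ and $Q=-J_u(pP)$. For $\lambda>2\max|p|$, estimate \eqref{estimate} gives $\|P\|_\lambda\le\frac12\|Q\|_\lambda\le\frac14\|P\|_\lambda$, so $P=Q=0$. This proves \eqref{system}, because
\[
\tfrac12(P+Q)=(\partial_x-p)\bK_1+\partial_t\bK_2,\qquad
\tfrac12(P-Q)=(\partial_x+p)\bK_2+\partial_t\bK_1 .
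\]
\end{proof}

We can now prove the main result of \cite{KT} (Theorems 18 and 19 together with Corollaries 22 and 23 there).

\begin{theorem}[Kravchenko and Torba]\label{ThMain}
For all $(x,t)\in\Pi$,
\begin{equation}\label{K2}
\bK_2(x,t)=-\frac1{f(x)}\biggl(\int_{-t}^x\partial_t\bK_1(s,t)f(s)\,ds+\frac h2f(-t)\biggr).
\end{equation}
The Volterra operator $\bT_2$ with this kernel acts on every $g\in C^1[-a,a]$ by the rule
\begin{equation}\label{T2}
\bT_2g(x)=\frac1{f(x)}\biggl(\int_0^xf(s)\,\bT_1[g'](s)\,ds+g(0)\biggr).
\end{equation}
\end{theorem}

\begin{proof}
The second equation in \eqref{system} says that $\partial_x(f\bK_2)=-f\,\partial_t\bK_1$. Integrate it in the first variable from $-t$ to $x$. Since $\bK_2(-t,t)=-h/2$, the result is \eqref{K2}.

Next we differentiate \eqref{T}, use the same equation and integrate by parts:
\begin{align*}
(\partial_x+p)\bT_2g(x)&=g'(x)+\bigl(p(x)+\bK_2(x,x)\bigr)g(x)+\bK_2(x,-x)g(-x)\\
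&\qquad-\int_{-x}^x\partial_t\bK_1(x,t)g(t)\,dt\\
&=\bT_1[g'](x)+\bigl(p(x)-D(x,0)\bigr)g(x)+S(0,x)g(-x).
\end{align*}
Here $D(x,0)=\bK_1(x,x)-\bK_2(x,x)$ and $S(0,x)=\bK_1(x,-x)+\bK_2(x,-x)$. The last two terms vanish by \eqref{SDdata}. Hence $(f\,\bT_2g)'=f\,\bT_1[g']$. As $f\,\bT_2g$ equals $g(0)$ at the origin, \eqref{T2} follows.
\end{proof}

\begin{remark}
One may equally integrate from $s=t$, where $\bK_2(t,t)=\bK_1(t,t)-p(t)$. This gives
\[
\bK_2(x,t)=-\frac1{f(x)}\biggl(\int_t^x\partial_t\bK_1(s,t)f(s)\,ds+f'(t)-f(t)\bK_1(t,t)\biggr).
\]
If this formula is used for $xt\ge0$ and \eqref{K2} for $xt<0$, then $\bK_2$ on $|t|\le|x|$ is computed from $\bK_1$ on the same set, as in \cite[Remark 21]{KT}.
\end{remark}

So far we have not used that $\bT_1$ and $\bT_2$ are transmutations. This property now comes as a consequence, along with the commutation relations (Corollary 25 and Theorem 26 of \cite{KT}).

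\begin{corollary}\label{CorComm}
On $C^1[-a,a]$ we have
\begin{equation}\label{comm}
(\partial_x+p)\bT_2=\bT_1\partial_x,\qquad(\partial_x-p)\bT_1=\bT_2\partial_x .
\end{equation}
\end{corollary}

\begin{proof}
The first relation was obtained in the proof of Theorem \ref{ThMain}. Replacing $f$ by $1/f$ turns it into the second.
\end{proof}

\begin{corollary}\label{CorTransm}
Each $\bT_j$ is bounded and boundedly invertible on $C[-a,a]$, and maps each of $C^1[-a,a]$ and $C^2[-a,a]$ onto itself. For $g\in C^2[-a,a]$,
\[
A_j\bT_jg=\bT_j[g''],\qquad \bT_jg(0)=g(0),\qquad(\bT_jg)'(0)=g'(0)+(-1)^{j-1}hg(0).
\]
\end{corollary}

\begin{proof}
In the norm $\max e^{-\lambda|x|}|g(x)|$, the operator $\bT_j-I$ has norm at most $2\max|\bK_j|/\lambda$. Taking $\lambda$ large gives invertibility. Since $\bK_j\in C^1(\Pi)$, the operator $\bT_j-I$ maps $C$ into $C^1$, so $g\in C^1$ if and only if $\bT_jg\in C^1$.

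By symmetry we may now take $j=1$. For $g\in C^1$, \eqref{comm} gives $(\bT_1g)'=p\,\bT_1g+\bT_2[g']$. This yields the value of the derivative at the origin, and shows that $\bT_1g\in C^2$ if and only if $g'\in C^1$. In that case, by \eqref{factor} and \eqref{comm},
\[
A_1\bT_1g=(\partial_x+p)\bT_2[g']=\bT_1[g''].
\]
\end{proof}

\subsection{An example}

The first example of \cite{KT} provides a check on the signs. Let $a<1$, $q_1=0$ and $f(x)=1+x$. Then $h=1$, $p=1/(1+x)$, $q_2=2/(1+x)^2$ and $\bK_1=1/2$. Formula \eqref{K2} gives $\bK_2(x,t)=\frac{t-1}{2(1+x)}$. Consequently
\[
S=\frac u{1+u+v},\qquad D=\frac{1+v}{1+u+v},
\]
and the equations $S_u=pD$, $D_v=pS$ and the conditions \eqref{SDdata} hold by inspection.

\section{Transmutation for the Dirac system with a scalar potential}\label{SectDirac}

For completeness we recall how the application in \cite[Section 4]{KT} follows. Let $\eta\in C^1[-a,a]$ be the sum of the mass and a Lorentz scalar potential, and take $f(x)=\exp\bigl(-\int_0^x\eta(s)\,ds\bigr)$, so that $p=-\eta$. By Corollary \ref{CorTransm}, any $\psi_1,\psi_2\in C^1[-a,a]$ can be written uniquely as $\psi_j=\bT_jg_j$ with $g_j\in C^1[-a,a]$. For $E\in\mathbb C$, relations \eqref{comm} give
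\begin{align*}
(\partial_x+\eta)\psi_1-E\psi_2&=\bT_2[g_1'-Eg_2],\\
(-\partial_x+\eta)\psi_2-E\psi_1&=-\bT_1[g_2'+Eg_1].
\end{align*}
The Dirac system is the vanishing of the left-hand sides. Hence $\operatorname{diag}(\bT_1,\bT_2)$ maps the solutions of $g_1'=Eg_2$, $g_2'=-Eg_1$ bijectively onto its solutions and preserves their values at the origin.

\section{Conclusions}\label{SectConclusions}

The Kravchenko--Torba formula has been proved for every continuous complex-valued potential with a nonvanishing solution, on the whole square. The argument rests on the fact that $S_u-pD$ and $D_v-pS$ satisfy a homogeneous first-order system with zero characteristic data. The only inequality it needs is \eqref{estimate}, which is already required for the kernels to exist. The commutation relations and the transmutation property follow from the same computation.

\end{document}
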